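\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\tO}{\widetilde{\Omega}}

\title[Vanishing orders and unique identifiability by reflection]{On vanishing orders of Laplacian eigenfunctions and unique identifiability in $\R^3$: proofs by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

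\begin{abstract}
Cao, Diao, Liu and Zou bounded from below the vanishing order of a Laplacian eigenfunction at an edge or a vertex formed by nodal or generalised singular planes in $\R^3$. We give one short proof for all the cases of their theorem. It uses only the fact that the first nonzero Taylor term of the eigenfunction is a harmonic polynomial which is odd or even across each plane. Their conditions on the zeros of Legendre functions reduce to the requirement that one plane be oblique to one edge. We also prove their uniqueness theorems for the inverse obstacle problem by a direct reflection argument, in a stronger form: a polyhedral obstacle with constant impedance on each face, convex or not, is determined together with its impedance by one nonzero far-field pattern.

\medskip
\noindent{\bf Keywords} Laplacian eigenfunctions, vanishing order, nodal and generalised singular planes, reflection, inverse scattering, impedance obstacle

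\medskip
\noindent{\bf Mathematics Subject Classification (2010)}: 35P05, 35P25, 35R30, 35J05
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper deals with the order to which a Laplacian eigenfunction must vanish where several planes carrying Dirichlet or Robin conditions meet, and with the related inverse obstacle problem. The subject was developed by Cao, Diao, Liu and Zou, first in the plane \cite{CDLZ2} and then in $\R^3$ \cite{CDLZ}. The main theorem of \cite{CDLZ} bounds the vanishing order from below in terms of the dihedral angle. It is stated there in seven cases, three for edges (Theorems 2.7, 2.8, 2.10) and four for vertices (Theorems 3.1, 3.3, 3.6, 3.7). Each case is proved by an induction on the coefficients of the spherical wave expansion, and the vertex cases require certain Legendre functions not to vanish. The bounds are then used to identify polyhedral obstacles from two far-field patterns (Theorems 5.5, 5.6). All such numbers refer to the arXiv version of September 2019.

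Our proof of the seven cases runs as follows. The first nonzero Taylor term of the eigenfunction is odd or even across each of the planes. Two reflections compose to a rotation, so a term of low degree must be symmetric about the edge. A harmonic polynomial with this symmetry cannot vanish on its axis, which settles the edge cases. It cannot have a second axis unless it is constant, which settles the vertex cases. No special functions, induction or distinction between boundary conditions is needed.

The tools are classical. The use of the leading harmonic polynomial goes back to Bers \cite{Bers} and Cheng \cite{Cheng}. In the plane it is well known that a Robin condition acts on this polynomial as a Neumann condition; see the appendix on nodal sets in \cite{GH}. The link between nodal planes and reflection groups is also familiar \cite{Ag}, and \cite[Remark 4.4]{CDLZ} notes that reflection handles two nodal planes at an irrational angle. The point here is to reflect the leading term, since the eigenfunction itself need have no parity across a Robin plane. Earlier work on the inverse problem is discussed in Section~\ref{sec5}.

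We now fix the setting. Let $B\subset\R^3$ be a ball centred at the origin, let $\lambda>0$, and let $u$ be a complex-valued solution of
\begin{equation}\label{eq:eig}
-\Delta u=\lambda u\quad\text{in }B.
\end{equation}
Then $u$ is real-analytic. The corner point under study will always be the origin.

\begin{definition}
A plane $\Pi$ through $0$ with unit normal $\nu$ is \emph{nodal} if $u=0$ on $\Pi\cap B$. It is \emph{generalised singular} if $\partial_\nu u+\eta u=0$ on $\Pi\cap B$ for a constant $\eta\in\C$, and \emph{singular} if this holds with $\eta=0$. The \emph{sign} of $\Pi$ is $\varepsilon=-1$ if $\Pi$ is nodal and $\varepsilon=+1$ if it is generalised singular.
\end{definition}

\begin{definition}
If $u\not\equiv0$, write $u=H+O(|x|^{n+1})$, where $H\neq0$ is a homogeneous polynomial of degree $n$. We call $H$ the \emph{leading term} and $\ord u:=n$ the \emph{vanishing order} of $u$ at $0$. If $u\equiv0$ we put $\ord u=\infty$.
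\end{definition}

In \cite[Definition 1.4]{CDLZ} the order $\mathrm{Vani}(u;0)$ is defined through the decay of $\int_{|x|<\rho}|u|$. This integral is asymptotic to $c\rho^{n+3}$ with $c>0$, so $\mathrm{Vani}(u;0)\geq\ord u$. It therefore suffices to bound $\ord u$.

Section~\ref{sec2} treats edges, Section~\ref{sec3} vertices, and Section~\ref{sec4} irrational angles. Section~\ref{sec5}, which can be read independently, treats the inverse obstacle problem.

\section{Vanishing orders at an edge}\label{sec2}

In Sections~\ref{sec2}--\ref{sec4}, $\Pi_1$ and $\Pi_2$ are nodal or generalised singular planes, with signs $\varepsilon_1,\varepsilon_2$ and reflections $\sigma_1,\sigma_2$. They meet along the $x_3$-axis, called the \emph{edge}, at the angle $\alpha\pi$, where $0<\alpha<1$. We write $z=x_1+\rmi x_2$ and $e=(0,0,1)$. For an integer $N\geq1$, the condition on the angle is
\begin{equation}\label{eq:angle}
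\exp(2\pi\rmi p\alpha)\neq\varepsilon_1\varepsilon_2\qquad\text{for }p=1,\dots,N-1.
\end{equation}
For integers $0\leq q<p\leq N-1$, this says that $\alpha\neq q/p$ if the signs agree, and that $\alpha\neq(2q+1)/(2p)$ if they differ.

We begin with three lemmas. The first is the usual reflection principle.

\begin{lemma}\label{lem:refl}
Let $\Delta w+\mu w=0$ in $B$, with $\mu$ constant, and let $\sigma$ be the reflection in a plane $\Pi$ through $0$. If $w=0$ on $\Pi\cap B$, then $w\circ\sigma=-w$. If $\partial_\nu w=0$ on $\Pi\cap B$, then $w\circ\sigma=w$.
\end{lemma}

\begin{proof}
The function $w+w\circ\sigma$, respectively $w-w\circ\sigma$, is an analytic solution with zero Cauchy data on $\Pi\cap B$. By the equation all its derivatives vanish there, so it is zero.
\end{proof}

\begin{lemma}\label{lem:lead}
The leading term $H$ is harmonic. If $\Pi$ is a nodal or generalised singular plane with sign $\varepsilon$ and reflection $\sigma$, then $H\circ\sigma=\varepsilon H$.
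\end{lemma}

\begin{proof}
The terms of degree $n-2$ in \eqref{eq:eig} give $\Delta H=0$. If $u=0$ on $\Pi$, the terms of degree $n$ give $H=0$ on $\Pi$. If $\partial_\nu u+\eta u=0$ on $\Pi$, the terms of degree $n-1$ give $\partial_\nu H=0$ on $\Pi$. Now apply Lemma~\ref{lem:refl} to $H$.
\end{proof}

\begin{lemma}\label{lem:axis}
If \eqref{eq:angle} holds and $n=\ord u<N$, then $H$ is invariant under all rotations about the edge, and $H(e)\neq0$.
\end{lemma}

\begin{proof}
Expand $H$ in the monomials $z^a\bar z^{\,b}x_3^c$ with $a+b+c=n$. The map $\sigma_2\sigma_1$ is a rotation about the edge through the angle $\pm2\pi\alpha$, so it multiplies such a monomial by $\exp(\pm2\pi\rmi(a-b)\alpha)$. By Lemma~\ref{lem:lead} it multiplies $H$ by $\varepsilon_1\varepsilon_2$. Since $|a-b|\leq n<N$, condition \eqref{eq:angle} leaves only monomials with $a=b$. Thus
\[
H=\sum_a c_a|z|^{2a}x_3^{n-2a},
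\]
which is invariant under rotations about the edge. Let $a$ be the least index with $c_a\neq0$. If $a\geq1$, the coefficient of $|z|^{2a-2}x_3^{n-2a}$ in $\Delta H$ is $4a^2c_a\neq0$, which is impossible. Hence $H(e)=c_0\neq0$.
\end{proof}

The edge theorem follows at once.

\begin{theorem}\label{thm:edge}
Assume \eqref{eq:angle}. If $u$ vanishes on the edge near $0$, in particular if $\Pi_1$ or $\Pi_2$ is nodal, then $\ord u\geq N$.
\end{theorem}

\begin{proof}
If $n=\ord u<N$, then $u(te)=t^nH(e)+O(t^{n+1})$ with $H(e)\neq0$, by Lemma~\ref{lem:axis}. So $u$ does not vanish on the edge near $0$.
\end{proof}

\begin{remark}
This proves \cite[Theorems 2.7, 2.8, 2.10 and Corollary 2.9]{CDLZ}. No value of $\alpha$ can be dropped from \eqref{eq:angle}. Indeed, let $\phi=\arg z$, let the planes be $\phi=0$ and $\phi=\alpha\pi$, and suppose that $\exp(2\pi\rmi p\alpha)=\varepsilon_1\varepsilon_2$. Then one of the functions $J_p(\sqrt\lambda|z|)\sin p\phi$ and $J_p(\sqrt\lambda|z|)\cos p\phi$ satisfies both boundary conditions with $\eta=0$, vanishes on the edge, and has order $p$. In particular, the range $q\geq1$ printed in \cite[Theorem 2.8 and Corollary 2.9]{CDLZ} must be read as $q\geq0$, as in the proof given there.
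\end{remark}

\section{Vanishing orders at a vertex}\label{sec3}

At a vertex we need only one further plane, however many planes meet there. We call a plane through $0$ \emph{oblique} if it neither contains the edge nor is perpendicular to it.

\begin{theorem}\label{thm:vertex}
Assume \eqref{eq:angle}, and let $\Pi_3$ be an oblique plane which is nodal or generalised singular. If $u(0)=0$, which is automatic if one of the planes is nodal, then $\ord u\geq N$.
\end{theorem}

\begin{proof}
Suppose that $\ord u<N$. By Lemma~\ref{lem:axis}, $H$ is invariant under rotations about $e$. Let $\sigma_3$ be the reflection in $\Pi_3$. Since $H\circ\sigma_3=\pm H$, it is also invariant under rotations about $e'=\sigma_3e$, and $e'\neq\pm e$ because $\Pi_3$ is oblique. Hence
\[
(e\times x)\cdot\nabla H(x)=(e'\times x)\cdot\nabla H(x)=0.
\]
If $x\in\mathbb S^2$ is not in the span of $e$ and $e'$, the vectors $e\times x$ and $e'\times x$ span the tangent plane of $\mathbb S^2$ at $x$. Such points are dense, so $H$ is constant on $\mathbb S^2$. By the mean value property the constant is $H(0)$, which is zero because $u(0)=0$. Thus $H=0$, a contradiction.
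\end{proof}

The hypotheses of \cite{CDLZ} are a special case. Below, $(\theta,\phi)$ are the spherical angles with polar axis $e$, and $P_p^m$ are the associated Legendre functions.

\begin{corollary}\label{cor:legendre}
Assume \eqref{eq:angle} with $N\geq3$, and let $u(0)=0$. Let $\Pi_3$ be a nodal or generalised singular plane spanned by unit vectors $a_1,a_2$ with angles $(\theta_i,\phi_i)$, where $0<\theta_i<\pi$ and $0<\phi_2-\phi_1<\pi$. Suppose that for some $i\in\{1,2\}$ and some $m\in\{0,1\}$,
\[
P_p^m(\cos\theta_i)\neq0\qquad\text{for }p=1,\dots,N-1.
\]
Then $\Pi_3$ is oblique, and $\ord u\geq N$.
\end{corollary}

\begin{proof}
Since $\det(a_1,a_2,e)=\sin\theta_1\sin\theta_2\sin(\phi_2-\phi_1)\neq0$, the plane does not contain the edge. Since $P_1^0(\cos\theta)=\cos\theta$ and $|P_2^1(\cos\theta)|=3|\sin\theta\cos\theta|$, we have $a_i\cdot e=\cos\theta_i\neq0$. So the plane is not perpendicular to the edge, and Theorem~\ref{thm:vertex} applies.
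\end{proof}

This proves \cite[Theorems 3.1, 3.3, 3.6, 3.7]{CDLZ}. The first of these does not explicitly exclude $\theta_i\in\{0,\pi\}$, but then its nodal plane $\Pi_3$ contains the edge and Theorem~\ref{thm:edge} applies. The condition $u(0)=0$ is not repeated in \cite[Theorem 3.3]{CDLZ}; it is the standing assumption (3.1) there and is used in the proof.

\begin{remark}
Neither obliqueness nor $u(0)=0$ can be omitted. For $u=j_n(\sqrt\lambda|x|)P_n^0(\cos\theta)$, which has order $n$, every plane containing the edge is singular, and the perpendicular plane is nodal for odd $n$ and singular for even $n$. For the plane wave $\exp(\rmi\sqrt\lambda\,d\cdot x)$, $|d|=1$, every plane is generalised singular, with $\eta=-\rmi\sqrt\lambda\,d\cdot\nu$, and the order is $0$. In the arXiv version of \cite[Section 2]{CDLZ3} the Legendre conditions are removed by means of an edge theorem with no vanishing hypothesis on $u$. The plane wave shows that such a hypothesis is needed, and we do not use that theorem.
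\end{remark}

\section{Irrational angles and vanishing to infinite order}\label{sec4}

\begin{theorem}\label{thm:irr}
Let $\alpha$ be irrational. Then $u\equiv0$ in each of the following cases:
\begin{enumerate}
\item $\Pi_1$ or $\Pi_2$ is nodal;
\item $u$ vanishes on the edge near $0$;
\item $u(0)=0$ and some oblique plane is nodal or generalised singular.
\end{enumerate}
If $\Pi_1$ and $\Pi_2$ are both singular, then $u$ is invariant under all rotations about the edge.
\end{theorem}

\begin{proof}
Condition \eqref{eq:angle} holds for every $N$, so Theorems~\ref{thm:edge} and~\ref{thm:vertex} give $\ord u=\infty$ in the three cases. If both planes are singular, Lemma~\ref{lem:refl} gives $u\circ\sigma_2\sigma_1=u$, and the powers of $\sigma_2\sigma_1$ are dense among the rotations about the edge.
\end{proof}

This proves \cite[Theorems 4.3, 4.5--4.8]{CDLZ}. The last assertion says that only terms with $m=0$ occur in the spherical wave expansion of $u$, as in Theorem 4.7 there. In Theorem 4.8 there, the polar angles are measured from the irrational edge, as in the theorems from which it is derived, and Corollary~\ref{cor:legendre} supplies the oblique plane.

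\section{Unique identifiability of polyhedral obstacles}\label{sec5}

\begin{definition}
A \emph{polyhedral obstacle} $(\Omega,\eta)$ is a nonempty bounded Lipschitz open set $\Omega\subset\R^3$ with connected exterior $E=\R^3\setminus\overline\Omega$, such that $\partial\Omega$ is a union of finitely many planar polygons, called faces. On each face the impedance $\eta$ is a complex constant or $\infty$.
\end{definition}

The set $\Omega$ may have several components, and nothing is assumed about its angles. Fix $k>0$ and $d\in\mathbb S^2$, and let $u^i=\exp(\rmi k\,d\cdot x)$. The total field $u=u^i+u^s$ is a solution, locally $H^1$ up to the boundary, of
\begin{equation}\label{eq:scat}
\Delta u+k^2u=0\ \text{ in }E,\qquad \sB u=0\ \text{ on }\partial\Omega,\qquad \lim_{r=|x|\to\infty}r(\partial_ru^s-\rmi ku^s)=0.
\end{equation}
Here $\sB=\partial_\nu+\eta$, with $\nu$ the outer normal of $\Omega$, except that $\sB$ is the identity where $\eta=\infty$. A solution satisfying the last condition in \eqref{eq:scat} is called radiating. The far-field pattern is defined by $u^s=r^{-1}\exp(\rmi kr)\,u_\infty(\hat x)+O(r^{-2})$, where $\hat x=x/r$.

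For sound-soft and sound-hard polyhedra, uniqueness from one far-field pattern is proved by reflecting along a path to infinity \cite{AR,LZ,EY}. For impedance obstacles the difficulty is that the reflection formula of Diaz and Ludford \cite{DL} is nonlocal. Convex polyhedra can still be treated with it \cite[Remark 4.3]{HVY}. Partially coated obstacles were considered in \cite{LZ2}; see \cite{HV} for a gap in that argument. The work closest to ours is that of Hu and Vashisth \cite{HV} on non-convex polygons. They reflect the region between two obstacles repeatedly along a path, using a two-dimensional extension operator. We keep this plan, in the form of billiard folding, together with the classical observation that $\sB u$ reflects oddly. The new step is to carry a differential identity along the path, so that no extension operator is needed. We have not found the resulting theorem in the literature; the recent paper \cite{DLT} lists the constant impedance case as settled only in two dimensions.

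We use the following standard facts; see \cite[Chapter 2]{CK} and \cite[Chapter 4]{McL}.
\begin{enumerate}
\item[(a)] A radiating solution in a connected exterior domain is zero if its far-field pattern is zero (Rellich's lemma). A radiating solution defined in all of $\R^3$ is zero.
\item[(b)] For a constant vector $v$, the derivative $\partial_vu^s$ is radiating, with far-field pattern $\rmi k(v\cdot\hat x)u_\infty$. This follows by differentiating Green's representation of $u^s$.
\item[(c)] The field $u$ is smooth up to the interior of each face. A solution in a half-ball that is smooth up to the flat side and vanishes there extends oddly to a solution in the ball. A solution in a connected open set with zero Cauchy data on a flat piece of the boundary is zero (Holmgren's theorem).
\end{enumerate}

Let $\cQ$ be the set of finite products of nonzero constants and operators $\partial_v+c$, with $v\in\mathbb S^2$ and $c\in\C$. These operators commute and preserve the Helmholtz equation, and the operator $\sB$ of each face is one of them. For $Q\in\cQ$ and an isometry $g$ of $\R^3$, the chain rule gives $Q^g\in\cQ$ with
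\[
(Qw)\circ g=Q^g(w\circ g).
\]

We compare two polyhedral obstacles $(\Omega,\eta)$ and $(\tO,\widetilde\eta)$, whose closures lie in the ball $B_R=\{|x|<R\}$. Tildes refer to the second obstacle. Let $G$ be the unbounded component of $E\cap\widetilde E$. Let $\cP$ be the finite set of planes that carry the faces of the two obstacles. Let $L$ be the union of the lines that carry the sides of these faces and the lines in which two planes of $\cP$ meet.

The first lemma is the source of the final contradiction.

\begin{lemma}\label{lem:far}
Let $g$ be an isometry with $|g^{-1}(0)|>2R$, and let $Q,Q'\in\cQ$. If $Qu=Q'(u\circ g)$ on a nonempty open subset of $E\cap g^{-1}E$, then $u_\infty\equiv0$.
\end{lemma}

\begin{proof}
The sets $\overline\Omega$ and $g^{-1}\overline\Omega$ lie in the balls $B_R$ and $g^{-1}B_R$, whose closures are disjoint. Hence $E\cup g^{-1}E=\R^3$. Also $E\cap g^{-1}E$ is connected: the complement of the two balls is connected, and a point in either ball can be joined to the boundary of that ball while avoiding the obstacle inside it. By analyticity the identity holds in all of $E\cap g^{-1}E$, so it extends $Qu$ to a solution in $\R^3$.

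Then $Qu^s=Qu-Qu^i$ is radiating and defined in $\R^3$, so it is zero. By (b), its far-field pattern is $u_\infty$ times a nonzero constant and finitely many factors $\rmi k\,v\cdot\hat x+c$. Each factor vanishes at most on a circle, so $u_\infty\equiv0$ by continuity.
\end{proof}

Next we find a bounded region on whose faces $u$ satisfies boundary conditions.

\begin{lemma}\label{lem:gap}
Suppose that $u_\infty=\widetilde u_\infty$ and $\Omega\neq\tO$. After interchanging the obstacles if necessary, $D:=E\setminus\overline G$ is a nonempty open subset of $B_R$ with the following property. Each $y\in\partial D\setminus L$ lies on exactly one plane $\Pi\in\cP$, and for every small ball $W$ centred at $y$ the set $D\cap W$ is one of the two halves of $W\setminus\Pi$. From this half, $u$ is smooth up to the disc $\Pi\cap W$, and $\sB u=0$ on the disc for some $\sB\in\cQ$.
\end{lemma}

\begin{proof}
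The set $\overline G$ meets neither $\Omega$ nor $\tO$. If it contained both $E$ and $\widetilde E$, each obstacle would lie in the closure of the other, and so $\Omega=\tO$. We may therefore assume that $D\neq\emptyset$. Clearly $D\subset B_R$ and $\partial D\subset\partial\Omega\cup\partial G\subset\partial\Omega\cup\partial\tO$.

Thus $y$ lies on a plane $\Pi\in\cP$, which is unique since $y\notin L$. Let $W$ avoid $L$ and the other planes of $\cP$. Each half of $W\setminus\Pi$ avoids $\partial\Omega\cup\partial G$, so it lies in one of $\Omega$, $G$ and $D$. At least one half lies in $D$. Both cannot, for then $y\notin\overline\Omega\cup\overline G$, that is, $y\in D$.

If the other half lies in $\Omega$, the disc is inside a face of $\Omega$, and $u$ satisfies the condition of that face. If it lies in $G$, then $W\subset E$ and the disc is inside a face of $\tO$. In this case $u$ is analytic in $W$, and $u=\widetilde u$ in $G$ by Rellich's lemma, so $u$ satisfies the condition of that face of $\tO$.
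\end{proof}

The last lemma folds a path to infinity into $D$.

\begin{lemma}\label{lem:fold}
Let $D$ be as in Lemma~\ref{lem:gap}. There are a polygonal path $\gamma:[0,T]\to E$ with $|\gamma(T)|>3R$, times $0=t_0<\dots<t_{m+1}=T$, and isometries $g_0=\mathrm{id},g_1,\dots,g_m$ such that:
\begin{enumerate}
\item $g_j\gamma(t)\in D$ for $t_j<t<t_{j+1}$, and $g_m\gamma(T)\in D$;
\item for $1\leq j\leq m$, the point $y_j=g_{j-1}\gamma(t_j)$ lies in $\partial D\setminus L$, and $g_j=\sigma_jg_{j-1}$, where $\sigma_j$ is the reflection in the plane $\Pi_j\in\cP$ through $y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reflections in the planes of $\cP$ generate a countable group $\Gamma$. Join a point of $D$ to a point with $|x|>3R$ by a polygonal path in $E$. Move its vertices slightly, one after another, so that no vertex lies on a plane $g\Pi$ and the path misses every $gL$, for $g\in\Gamma$ and $\Pi\in\cP$. This is possible because each vertex has to avoid only countably many planes: the planes $g\Pi$, and those spanned by the preceding vertex and a line of some $gL$. The resulting path $\gamma$, parametrised by arc length, meets each $g\Pi$ finitely often and crosses it each time.

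Suppose that $t_j$ and $g_j$ are defined and that $g_j\gamma(t)\in D$ for $t$ slightly larger than $t_j$. If this remains true on $(t_j,T]$, stop. Otherwise let $t_{j+1}$ be the first later time at which $g_j\gamma$ meets $\partial D$. Then $t_{j+1}<T$ and $y_{j+1}\notin L$; define $g_{j+1}$ by (2). As $g_j\gamma$ crosses $\Pi_{j+1}$, Lemma~\ref{lem:gap} shows that $g_{j+1}\gamma(t)\in D$ for $t$ slightly larger than $t_{j+1}$.

Suppose that the process never stops. Then $t_j$ increases to some $t_*\leq T$. Since $y_j=g_j\gamma(t_j)$, we have $|y_{j+1}-y_j|\leq t_{j+1}-t_j$, so $y_j$ converges to a point $y$. As $\cP$ is finite, $y\in\Pi_j$ for all large $j$. For such $j$ the reflection $\sigma_j$ fixes $y$, so $x=g_j^{-1}y$ does not depend on $j$. From $|\gamma(t_j)-x|=|y_j-y|\to0$ we get $x=\gamma(t_*)$, and hence $y\notin L$. So for large $j$ all the $\Pi_j$ are one plane $\Pi$, and $g_j^{-1}\Pi$ does not depend on $j$ either. But $\gamma$ meets this plane at all these times $t_j$, a contradiction.
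\end{proof}

We can now prove uniqueness.

\begin{theorem}\label{thm:inv}
Let $(\Omega,\eta)$ and $(\tO,\widetilde\eta)$ be polyhedral obstacles. If $u_\infty=\widetilde u_\infty\not\equiv0$ for one incident plane wave, then $\Omega=\tO$, and $\eta=\widetilde\eta$ away from the sides of the faces.
\end{theorem}

\begin{proof}
Suppose that $\Omega\neq\tO$, and use the notation of Lemmas~\ref{lem:gap} and~\ref{lem:fold}. Let $U_j$ be the component of $E\cap g_j^{-1}D$ that contains $\gamma((t_j,t_{j+1}))$. We claim that there are $Q_j,Q_j'\in\cQ$ with
\begin{equation}\label{eq:carry}
Q_ju=Q_j'(u\circ g_j)\quad\text{in }U_j.
\end{equation}
For $j=0$ take $Q_0=Q_0'=1$. Assume \eqref{eq:carry} for some $j<m$, and write $g=g_j$ and $h=g_{j+1}=\sigma_{j+1}g$. Take a ball $V\subset E$ centred at $\gamma(t_{j+1})$, so small that Lemma~\ref{lem:gap} applies to $W=gV$. Its two halves are $V^-=V\cap g^{-1}D\subset U_j$ and $V^+=V\cap h^{-1}D\subset U_{j+1}$.

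By Lemma~\ref{lem:gap} and (c), $\sB u$ extends from $D\cap W$ to a solution $w$ in $W$ with $w\circ\sigma_{j+1}=-w$. Therefore
\[
w\circ g=\sB^g(u\circ g)\ \text{ in }V^-,\qquad w\circ g=-w\circ h=-\sB^h(u\circ h)\ \text{ in }V^+.
\]
Applying $\sB^g$ to \eqref{eq:carry} gives $\sB^gQ_ju=Q_j'(w\circ g)$ in $V^-$. Both sides are analytic in $V$, so this also holds in $V^+$, where it reads
\[
\sB^gQ_ju=-Q_j'\sB^h(u\circ h).
\]
By analyticity the last identity holds in $U_{j+1}$, which proves the claim.

Since $|\gamma(T)|>3R$ and $|\gamma(T)-g_m^{-1}(0)|=|g_m\gamma(T)|<R$, we have $|g_m^{-1}(0)|>2R$. Lemma~\ref{lem:far} and \eqref{eq:carry} with $j=m$ give $u_\infty\equiv0$, a contradiction. Hence $\Omega=\tO$.

Now $u=\widetilde u$ in $E$ by Rellich's lemma. If $\eta\neq\widetilde\eta$ on an open piece of a face, the two boundary conditions give $u=\partial_\nu u=0$ there. Then $u\equiv0$ by Holmgren's theorem, whereas $|u|\to1$ at infinity.
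\end{proof}

\begin{corollary}\label{cor:inv}
Two polyhedral obstacles coincide, together with their impedances, in each of the following cases:
\begin{enumerate}
\item their far-field patterns agree for two distinct incident directions $d_1,d_2$;
\item their far-field patterns agree for one direction $d$, and $\operatorname{Im}\eta\geq0$ wherever $\eta$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to show that one of the given patterns is nonzero. If $u_\infty\equiv0$ for a direction $d$, then $u=u^i$, so $\eta=-\rmi k\,d\cdot\nu$ on every face. If all the given patterns vanished, we would have $(d_1-d_2)\cdot\nu=0$ on every face in case (1), and $d\cdot\nu\leq0$ on every face in case (2). But for each vector $a\neq0$ there is a face with $a\cdot\nu>0$, since a generic ray in the direction $a$ from a point of $\Omega$ leaves $\Omega$ through a face.
\end{proof}

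Case (1) contains \cite[Theorems 5.5 and 5.6]{CDLZ}. Those theorems assume the same data, with further conditions on the angles and, in the second, on the total fields at the vertices. They conclude that no vertex of one obstacle lies on $\partial G$ off the boundary of the other. The first also asserts that $\eta=\widetilde\eta$ on $\partial\Omega\cap\partial\tO$.

\begin{remark}
The exclusion of irrational vertices can also be obtained by the local route of \cite{CDLZ}. Suppose that the patterns agree for $d_1\neq d_2$, and let $x_c\in\partial G\cap E$ be a vertex of $\tO$ with an irrational edge and a face oblique to that edge. Some nontrivial linear combination of the two total fields of $\Omega$ vanishes at $x_c$. It is analytic near $x_c$ and inherits the boundary conditions of $\tO$ from $G$, so it is zero in $E$ by Theorem~\ref{thm:irr}. This is impossible, because a nontrivial combination of two distinct plane waves does not tend to zero at infinity. Local arguments of this kind, including the recovery of $\eta$ in \cite{CDLZ}, reach only $\partial G$. The folding argument is what gives the assertion on all of $\partial\Omega\cap\partial\tO$.
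\end{remark}

\end{document}
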